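# One mirror is enough: a short proof of the Liu–Wu–Zhang estimates for mean-field particle systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wu and Zhang proved a path-space Wasserstein estimate for weakly interacting diffusions, and a gradient estimate for the Poisson equation, both uniform in the number of particles. Their proof uses an approximate reflection coupling of all the particles. We prove the same theorem by reflecting a single particle until it meets its copy. The Lipschitz constant $C$ to be estimated then satisfies $C\le h'(0)(1+LC)$, and the theorem follows. The same two lemmas give their theorems on exponential convergence and uniform propagation of chaos, with no loss in any constant.

## 1. The theorem

Let $N\ge2$ and equip $E=(\mathbb R^d)^N$ with the norm $\|x\|=\sum_i|x^i|$. For $C^2$ potentials $V$ and $W$, consider

$$
dX_t=b(X_t)\,dt+\sqrt2\,dB_t,\qquad 
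b_i(x)=-\nabla V(x^i)-\frac1{N-1}\sum_{j\ne i}\nabla_xW(x^i,x^j). \tag{1}
$$

Let $L=\|\nabla^2_{xy}W\|_\infty$ be the supremum of the operator norm of the mixed Hessian. Let $b_0$ be a continuous function on $(0,\infty)$ such that, for all $u\ne u'$ and $z$ in $\mathbb R^d$,

$$
-\Big\langle \frac{u-u'}{|u-u'|},\ \nabla V(u)-\nabla V(u')+\nabla_xW(u,z)-\nabla_xW(u',z)\Big\rangle\le b_0(|u-u'|). \tag{2}
$$

Assume that $\limsup_{r\to\infty}b_0(r)/r<0$ and $\bar b:=\sup b_0^+<\infty$. Define $h$ by

$$
h(0)=0,\qquad h'(r)=\frac14\int_r^\infty s\,\exp\Big(\frac14\int_r^s b_0(u)\,du\Big)\,ds .
$$

Then $h\in C^1[0,\infty)\cap C^2(0,\infty)$, its derivative is positive and bounded, and

$$
4h''(r)+b_0(r)h'(r)=-r. \tag{3}
$$

Put $a=h'(0)$ and $H=\sup h'$, so that $a\le H$.

Write $P_t$ for the semigroup of (1) and $\mathcal L$ for its generator. Write $\mathbb P_x$ or $\mathbb P_\nu$ for the law of the path started from a point $x$ or a law $\nu$. Let $\mathcal W$ be the $L^1$-Wasserstein distance on $(E,\|\cdot\|)$. For $T\le\infty$, let $\mathcal W_T$ be the optimal transport cost between path laws for the cost $\int_0^T\|\gamma_t-\gamma'_t\|\,dt$. Lipschitz constants refer to $\|\cdot\|$, so $\operatorname{Lip}(g)=\max_i\|\nabla_ig\|_\infty$.

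**Theorem 1.** *Assume $La<1$. Then for all $x,y\in E$,*

$$
\int_0^\infty \mathcal W\big(P_t(x,\cdot),P_t(y,\cdot)\big)\,dt\ \le\ \mathcal W_\infty(\mathbb P_x,\mathbb P_y)\ \le\ \frac1{1-La}\sum_{i=1}^N h(|x^i-y^i|). \tag{4}
$$

*Let $\mu$ be the invariant law and let $g$ be Lipschitz with $\mu(g)=0$. The solution $G=\int_0^\infty P_tg\,dt$ of $-\mathcal LG=g$, $\mu(G)=0$, satisfies*

$$
\max_i\|\nabla_iG\|_\infty\le\frac{a}{1-La}\,\max_i\|\nabla_i g\|_\infty. \tag{5}
$$

The routine facts that (1) does not explode and that $\mu$ exists and has a second moment are checked in the Appendix.

### Previous results

Theorem 1 contains the main theorem of Liu, Wu and Zhang [1, Theorem 2.1]. They assume $LH<1$ and $b_0^+(0+)=0$, which imply our hypotheses, and they have $1-LH$ in the denominators. They also show that the constants are attained in a Gaussian model. I know of no other proof of their theorem.

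Their proof uses Eberle's approximate componentwise reflection coupling [2], as does the earlier propagation-of-chaos theorem of Durmus, Eberle, Guillin and Zimmer [3]. The reason is that when two copies of (1) are coupled, a pair of particles that has met is pulled apart again by the other pairs. To deal with this, the known proof has three components:

1. It couples all $N$ pairs, interpolating between reflection and synchronous coupling at a scale $\delta$. This takes two cutoff functions and a second family of Brownian motions.
2. It applies Itô's formula to $|X^i-Y^i|$ through its zeros. This needs a separate regularisation argument, given in [3, §3.1].
3. It carries the resulting error terms through the computation and removes them as $\delta\to0$.

Two other works are close in spirit. Guillin, Liu, Wu and Zhang [4] use the condition $La<1$ to pass from one-particle conditional laws to a uniform log-Sobolev inequality for $\mu$. Huang [5] proves uniform propagation of chaos by combining ordinary reflection coupling with a Duhamel formula around the decoupled dynamics, under additional gradient bounds and a different smallness condition.

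### What is new

The contribution is a proof that needs none of the components 1–3. We start from two configurations that differ in one particle. We reflect that particle and *copy the paths of all the others*, so the reflected pair stays together once it has met.

The copied particles have the wrong drift. A telescoping sum shows that a drift error costs at most its size times $C$, where $C$ is the Lipschitz constant we want to bound. This gives $C\le a(1+LC)$.

Itô's formula is applied only to one distance, stopped before it reaches zero. No regularity theory for $P_t$ is used. If the Hessian of the one-particle potential is unbounded below, we add a short mollification of the drift. Propagation of chaos, for which [1] builds a second coupled system, becomes a direct application of the telescoping lemma.

The ingredients are classical. Reflection coupling is due to Lindvall and Rogers [6], and the function $h$ comes from Wu [7] and [1]. Changing one coordinate at a time is the idea behind Dobrushin's criterion and path coupling [8]. The telescoping sum is standard in the perturbation theory of Markov chains; see [9]. The replacement of $H$ by $a$ is only a by-product, and $a=H$ in the examples of [1].

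## 2. Preliminaries

Call $x,y\in E$ *$i$-neighbours at distance $r$* if they differ only in coordinate $i$ and $|x^i-y^i|=r>0$. For such points, (2) and the definition of $L$ give

$$
\langle x^i-y^i,\,b_i(x)-b_i(y)\rangle\le r\,b_0(r),\qquad \sum_{j\ne i}|b_j(x)-b_j(y)|\le Lr. \tag{A}
$$

Until §3.4 we also assume that, for some constant $M$,

$$
\langle x^i-y^i,\,b_i(x)-b_i(y)\rangle\le Mr^2. \tag{M}
$$

Up to that point, $b$ may be any $C^1$ vector field satisfying (A) and (M).

**Transport.** We use three textbook properties of optimal transport for a continuous pseudometric on a Polish space [10, Theorems 4.1 and 4.8, Chapter 6]. Optimal couplings exist. The triangle inequality holds. The cost is convex, so the cost between the laws of two random variables is at most the expected cost between their conditional laws given a σ-field.

**Chaining.** Let $D$ be a pseudometric on $E$. Suppose that $D\le f(r)$ for neighbours at distance $r$, where $f(0)=0$ and $f'(0)$ exists. Then

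$$
D(x,y)\le\sum_i f(|x^i-y^i|)\qquad\text{and}\qquad D(x,y)\le f'(0)\,\|x-y\|. \tag{6}
$$

For the first bound, change one coordinate at a time. For the second, apply the first to $n$ equal pieces of the segment $[x,y]$ and let $n\to\infty$.

**Gronwall.** A *solution with error $v$* is a continuous adapted process with

$$
dY_t=(b(Y_t)+v_t)\,dt+\sqrt2\,dB_t,
$$

where $B$ is an $(\mathcal F_t)$-Brownian motion and $v$ is progressive and locally integrable in time. If $Y,Y'$ have errors $v,v'$ and the same $B$, then with $\Lambda=M^++L$,

$$
\|Y_t-Y'_t\|\le e^{\Lambda(t-s)}\Big(\|Y_s-Y'_s\|+\int_s^t\|v_u-v'_u\|\,du\Big),\qquad s\le t. \tag{7}
$$

Indeed, $Y-Y'$ is absolutely continuous. Expanding $b(Y)-b(Y')$ one coordinate at a time and using (A) and (M) gives $\frac d{dt}\|Y-Y'\|\le\Lambda\|Y-Y'\|+\|v-v'\|$ almost everywhere. Taking $Y'=Y_0+\sqrt2B$ and $v'=-b(Y')$ shows that solutions do not explode.

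## 3. Proof of Theorem 1

Fix $T<\infty$ and put

$$
C=\sup_{x\ne y}\frac{\mathcal W_T(\mathbb P_x,\mathbb P_y)}{\|x-y\|}.
$$

By (7), $C\le Te^{\Lambda T}<\infty$.

### 3.1. The cost of a drift error

**Lemma 2.** *If $Y$ is a solution with error $v$ and initial law $\nu$, then*

$$
\mathcal W_T(\operatorname{Law}Y,\mathbb P_\nu)\le C\,\mathbb E\int_0^T\|v_t\|\,dt .
$$

*Proof.* Let $\tau=T/n$ and $t_k=k\tau$. Let $Y^{(k)}$ follow $Y$ until time $t_k$ and solve (1) afterwards, with the same Brownian motion. Then $Y^{(0)}$ has law $\mathbb P_\nu$, and $Y^{(n)}=Y$ on $[0,T]$.

The processes $Y^{(k-1)}$ and $Y^{(k)}$ agree until $t_{k-1}$. By (7), their distance on $[t_{k-1},t_k]$ is at most

$$
\Delta_k=e^{\Lambda\tau}\int_{t_{k-1}}^{t_k}\|v_t\|\,dt .
$$

After $t_k$ both solve (1). Given $\mathcal F_{t_k}$, their futures therefore have laws $\mathbb P_z$ and $\mathbb P_{z'}$ with $\|z-z'\|\le\Delta_k$. These laws can be coupled at cost at most $C\Delta_k$. By convexity,

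$$
\mathcal W_T(\operatorname{Law}Y^{(k-1)},\operatorname{Law}Y^{(k)})\le(\tau+C)\,\mathbb E\Delta_k .
$$

Sum over $k$ and let $n\to\infty$. ∎

### 3.2. Reflecting one particle

**Lemma 3.** *Let $x,y$ be $i$-neighbours at distance $r$, and let $X$ solve (1) from $x$. There is a solution $Y$ with error $v$, started from $y$, such that $r_t=\|X_t-Y_t\|$ satisfies*

$$
\|v_t\|\le Lr_t\qquad\text{and}\qquad \mathbb E\int_0^\infty r_t\,dt\le h(r).
$$

*Proof.* Put $Y^j=X^j$ for $j\ne i$. Starting from $y^i$, solve

$$
dY^i_t=b_i(Y_t)\,dt+\sqrt2\,(I-2e_te_t^{\top})\,dB^i_t,\qquad e_t=\frac{X^i_t-Y^i_t}{r_t}.
$$

The coefficients are locally Lipschitz where $X^i\ne Y^i$. So $Y$ is defined before $\sigma=\lim_n\sigma_n$, where $\sigma_n=\inf\{t:r_t\notin(1/n,n)\}$.

The noise in $X^i-Y^i$ is parallel to $e_t$. Itô's formula for the norm therefore has no second-order term, and for $t<\sigma$,

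$$
dr_t=2\sqrt2\,\langle e_t,dB^i_t\rangle+\kappa_t\,dt,\qquad \kappa_t=\langle e_t,b_i(X_t)-b_i(Y_t)\rangle\le b_0(r_t). \tag{8}
$$

Since $\kappa_t\le\bar b$, the distance $r_t$ stays bounded on bounded time intervals, and so does the drift of $Y^i$. Thus if $\sigma<\infty$, then $Y$ has a limit at $\sigma$, and this limit is $X_\sigma$. Set $Y_t=X_t$ and $e_t=0$ for $t\ge\sigma$. The equation for $Y^i$ then holds for all $t$.

By Lévy's characterisation, replacing $B^i$ by $\int(I-2ee^\top)\,dB^i$ turns $B$ into another Brownian motion. With respect to it, $Y$ is a solution with error

$$
v^i=0,\qquad v^j=b_j(X)-b_j(Y)\quad(j\neq i).
$$

By (A), $\|v_t\|\le Lr_t$. Finally, (8), (3) and $h'>0$ give

$$
\mathbb E\,h(r_{t\wedge\sigma_n})+\mathbb E\int_0^{t\wedge\sigma_n}r_s\,ds\le h(r).
$$

Drop the first term and let $n,t\to\infty$. ∎

### 3.3. Closing the inequality

For neighbours $x,y$ at distance $r$, take $Y$ from Lemma 3 and apply Lemma 2:

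$$
\mathcal W_T(\mathbb P_x,\mathbb P_y)\le \mathcal W_T(\mathbb P_x,\operatorname{Law}Y)+\mathcal W_T(\operatorname{Law}Y,\mathbb P_y)\le(1+LC)\,h(r).
$$

The second bound in (6) gives $C\le a(1+LC)$. Since $C<\infty$ and $La<1$,

$$
C\le\frac a{1-La},\qquad 1+LC\le\frac1{1-La}. \tag{9}
$$

The first bound in (6) now gives, for all $x,y\in E$,

$$
\mathcal W_T(\mathbb P_x,\mathbb P_y)\le R(x,y):=\frac1{1-La}\sum_ih(|x^i-y^i|). \tag{10}
$$

This is the required estimate on $[0,T]$. Its right side depends on neither $T$ nor $M$, and one passage to the limit removes both restrictions.

### 3.4. Passing to the limit

If $b$ satisfies (M), put $b^n=b$. Otherwise let $b^n(x)$ be the average of $b$ over $x+U$, where $U$ is the centred Euclidean ball of radius $1/n$ in $E$. Condition (A) is preserved by translation and averaging, so it holds for $b^n$.

To check (M), let $e$ be a unit vector supported in coordinate $i$. Integrate along the chords of $U$ parallel to $e$, whose endpoints are $i$-neighbours. With $\ell(z)=(n^{-2}-|z|^2)^{1/2}$,

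$$
\partial_e\langle e,b^n\rangle(x)=\frac1{|U|}\int_{U\cap e^\perp}\big\langle e,\ b(x+z+\ell e)-b(x+z-\ell e)\big\rangle\,dz\le\bar b\,\frac{|U\cap e^\perp|}{|U|}.
$$

So $b^n$ satisfies (M), and (10) holds for the corresponding path laws $\mathbb P^n_x$.

The noise is additive, $b$ is locally Lipschitz, and $b^n\to b$ locally uniformly. By continuous dependence for ordinary differential equations, the solutions converge pathwise, uniformly on compact time intervals. Hence $\mathbb P_x^n\to\mathbb P_x$ weakly on $C(\mathbb R_+,E)$.

Let $\pi_n$ be an optimal coupling for $\mathcal W_n(\mathbb P^n_x,\mathbb P^n_y)$. The marginals converge, so a subsequence of $(\pi_n)$ converges to a coupling $\pi$ of $\mathbb P_x$ and $\mathbb P_y$. By lower semicontinuity, the cost of $\pi$ on each $[0,T]$ is at most $R(x,y)$. Letting $T\to\infty$ proves the second inequality in (4). The first holds because a coupling of paths couples their positions at every time.

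### 3.5. The Poisson equation

By (4),

$$
\int_0^\infty|P_tg(x)-P_tg(y)|\,dt\le\operatorname{Lip}(g)\,R(x,y). \tag{11}
$$

Integrate in $y$ against $\mu$ and use $\mu(P_tg)=0$. This shows that $\int_0^\infty|P_tg|\,dt$ is finite and grows at most linearly. So $G$ is well defined, and Fubini's theorem gives $\mu(G)=0$ and $G-P_sG=\int_0^sP_tg\,dt$, that is, $-\mathcal LG=g$.

By (11), $|G(x)-G(y)|\le\operatorname{Lip}(g)R(x,y)$. The second bound in (6) gives (5). This proves Theorem 1. ∎

## 4. Exponential convergence and propagation of chaos

We now derive the other two theorems of [1]. Keep the hypotheses of Theorem 1 and assume, as [1] does, that $b_0(r)\le Mr$ for some $M\in\mathbb R$. Then (M) holds. For $\varepsilon>0$ put

$$
f(r)=h(r)+\varepsilon r,\qquad \alpha=\inf_{r>0}\frac{f(r)}r,\qquad A=\frac{a+\varepsilon}{\alpha},\qquad K_\varepsilon=\frac{1-\varepsilon M}{H+\varepsilon}-L,
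$$

and assume $K_\varepsilon>0$. The rate $K_\varepsilon$ is that of [1]. The constant $A$ is at most their $A_\varepsilon=\alpha^{-1}\sup_{r>0}f(r)/r$.

**Theorem 4** (cf. [1, Theorem 2.5]). *For all $x,y\in E$ and $t\ge0$,*

$$
\mathcal W(P_t(x,\cdot),P_t(y,\cdot))\le Ae^{-K_\varepsilon t}\|x-y\|.
$$

*Proof.* Fix $0<K<K_\varepsilon$ and $T<\infty$. Let $S$ be the least constant such that

$$
\mathcal W(P_t(x,\cdot),P_t(y,\cdot))\le Se^{-Kt}\|x-y\|\qquad\text{for all }x,y\text{ and }t\le T.
$$

We have $1\le S<\infty$, by taking $t=0$ and by (7).

Run the proof of Lemma 2 on $[0,t]$, comparing only the positions at time $t$. The $k$-th step costs at most $Se^{-K(t-t_k)}\mathbb E\Delta_k$. Hence

$$
\mathcal W(\operatorname{Law}Y_t,\nu P_t)\le S\int_0^te^{-K(t-s)}\,\mathbb E\|v_s\|\,ds,\qquad t\le T. \tag{12}
$$

Put $q=1-\varepsilon M-K(H+\varepsilon)$. Then $q>L(H+\varepsilon)\ge L(a+\varepsilon)$, and (3) gives $4f''+b_0f'+Kf\le-qr$. For the process of Lemma 3, apply Itô's formula to $e^{Kt}f(r_t)$ up to $\sigma_n$. Fatou's lemma yields

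$$
\alpha\,e^{Kt}\,\mathbb Er_t+q\int_0^te^{Ks}\,\mathbb Er_s\,ds\le f(r).
$$

For neighbours at distance $r$, the triangle inequality and (12) therefore give

$$
e^{Kt}\,\mathcal W(P_t(x,\cdot),P_t(y,\cdot))\le e^{Kt}\,\mathbb Er_t+LS\int_0^te^{Ks}\,\mathbb Er_s\,ds\le\max\Big\{\frac1\alpha,\frac{LS}q\Big\}f(r).
$$

By (6), $S\le\max\{A,\ L(a+\varepsilon)S/q\}$. The second entry is strictly less than $S$, so $S\le A$. Let $T\to\infty$ and $K\uparrow K_\varepsilon$. ∎

Next let $\bar X^1,\dots,\bar X^N$ be independent copies of the McKean–Vlasov diffusion

$$
d\bar X^i_t=-\nabla V(\bar X^i_t)\,dt-\int\nabla_xW(\bar X^i_t,z)\,\mu_t(dz)\,dt+\sqrt2\,dB^i_t,\qquad\mu_t=\operatorname{Law}\bar X^i_t .
$$

As usual, the solution is taken with first moment locally bounded in time. Let $X$ solve (1) with initial law $\mu_0^{\otimes N}$, and put $m^2=\sup_t\mathbb E|\bar X_t^1|^2$.

**Theorem 5** (cf. [1, Theorem 2.9]). *Suppose $m<\infty$. For $1\le k\le N$ and all finite $T,t>0$,*

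$$
\mathcal W_T\big(\operatorname{Law}(X^i)_{i\le k},\operatorname{Law}(\bar X^i)_{i\le k}\big)\le\frac{aT}{1-La}\,\frac{kLm}{\sqrt{N-1}},
$$

$$
\mathcal W\big(\operatorname{Law}(X^i_t)_{i\le k},\,\mu_t^{\otimes k}\big)\le\frac A{K_\varepsilon}\,\frac{kLm}{\sqrt{N-1}} .
$$

*The constant $m$ is finite if $\mu_0$ has a second moment and, for some $c_1,c_2,c_3\ge0$,*

$$
\langle u,\nabla V(u)\rangle\ge c_1|u|^2-c_2,\qquad\nabla^2_{xx}W\ge-c_3I,\qquad c_1-c_3-L>0.
$$

*In that case, with $w=|\nabla_xW(0,0)|$ and any $0<\eta<c_1-c_3-L$,*

$$
m^2\le\max\Big\{\int|u|^2\,\mu_0(du),\ \frac{d+c_2+w^2/(4\eta)}{c_1-c_3-L-\eta}\Big\}. \tag{13}
$$

*Proof.* The process $\bar X=(\bar X^i)_{i\le N}$ is already a solution with error

$$
v^i_t=\frac1{N-1}\sum_{j\ne i}\Big(\nabla_xW(\bar X^i_t,\bar X^j_t)-\int\nabla_xW(\bar X^i_t,z)\,\mu_t(dz)\Big).
$$

Given $\bar X^i_t$, the summands are independent and centred, with second moments at most $L^2m^2$. Thus $\mathbb E\|v_t\|\le NLm/\sqrt{N-1}$.

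For $k=N$, the first bound follows from Lemma 2 and (9). The second follows from (12), which holds with $S=A$ and $K=K_\varepsilon$ by Theorem 4.

For $k<N$, take an optimal coupling of the $N$-particle laws. Some set of $k$ indices carries at most a fraction $k/N$ of its expected cost. Both laws are exchangeable, so restricting to these indices gives the required coupling.

The proof of (13) is the usual moment computation, as in [1]. The drift of $|\bar X^1_t|^2$ is at most

$$
2\big[d+c_2-(c_1-c_3)|\bar X^1_t|^2+|\bar X^1_t|\,(w+L\,\mathbb E|\bar X^1_t|)\big].
$$

On bounded time intervals this is bounded above by a constant. By localisation, $\phi(t)=\mathbb E|\bar X^1_t|^2$ is locally bounded, so the stochastic integral is a martingale. Taking expectations and using $w|u|\le\eta|u|^2+w^2/(4\eta)$, we get

$$
\phi'\le2\big[d+c_2+w^2/(4\eta)-(c_1-c_3-L-\eta)\phi\big]
$$

almost everywhere. This implies (13). ∎

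## Appendix. Non-explosion and the invariant law

These facts are taken as given in [1]. We check them under our hypothesis $La<1$.

There is $\rho>0$ with $c:=-b_0(\rho)/\rho>L$. For $L=0$ this follows from the assumption on $b_0$ at infinity. For $L>0$, if no such $\rho$ existed we would have $a\ge\frac14\int_0^\infty se^{-Ls^2/8}\,ds=1/L$.

Cut the segment $[0,x^i]$ into pieces of length $\rho$ and one remainder, and apply (2) to each piece. Since $|\nabla_xW(0,z)|\le|\nabla_xW(0,0)|+L|z|$, there is a constant $c'$ such that

$$
\langle x^i,b_i(x)\rangle\le|x^i|\Big(c'-c|x^i|+\frac L{N-1}\sum_{j\ne i}|x^j|\Big).
$$

Summing over $i$ gives $\langle x,b(x)\rangle\le c'\|x\|-(c-L)\sum_i|x^i|^2$. Hence $\psi(x)=\sum_i|x^i|^2$ satisfies $\mathcal L\psi\le c''-(c-L)\psi$ for some constant $c''$. By the standard Lyapunov criteria for elliptic diffusions [11, Chapters 3 and 4], (1) is non-explosive, has finite second moments, and has a unique invariant law $\mu$, with $\mu(\psi)<\infty$.
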